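\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,shuffle,geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{corol}{Corollary}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zt}{\mathbb{Z}_{(2)}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title{Ramification of Euler $\sharp$ sums and interpolated Hoffman bases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Glanois proved that motivic Euler $\sharp$ sums with positive odd and negative even arguments are unramified and, under an analytic conjecture, that the Hoffman $\star$ family is a basis of motivic multiple zeta values. We strengthen both theorems. We determine all patterns of signs and parities that make a $\sharp$ sum unramified, using a criterion on the blocks of consecutive arguments. We then show, for every rational $t$ with odd denominator, that the interpolated values $\zeta^{t,\m}(\{2,3\}^{\times})$ form a basis of motivic multiple zeta values, even over $\Zt$. The case $t=1$ is an unconditional and integral Hoffman $\star$ theorem.
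\end{abstract}

\tableofcontents

\section{Introduction}

An \textit{index} is a sequence $\bk=(k_1,\ldots,k_d)$ of non-zero integers. Its \textit{weight} is $|\bk|=\sum|k_i|$, its \textit{depth} is $d$, and $\sgn\bk=\prod\sgn k_i$. We write $\ov{n}$ for $-n$, and $\{x\}^m$ for $m$ copies of $x$. For $k_d\neq1$, the \textbf{Euler sum} and its \textbf{interpolation} in the sense of Yamamoto \cite{Ya} are
\[
\zeta(\bk)=\sum_{0<m_1<\cdots<m_d}\ \prod_{i=1}^d\frac{(\sgn k_i)^{m_i}}{m_i^{|k_i|}},
\qquad
\zeta^{t}(\bk)=\sum_{\circ\,=\,\oplus\text{ or },}t^{\#\oplus}\,\zeta(k_1\circ\cdots\circ k_d),
\]
where $x\oplus y=\sgn(xy)(|x|+|y|)$. Positive indices give the multiple zeta values (MZV). The $\star$ and $\sharp$ sums are $\zeta^{\star}=\zeta^{1}$ and $\zeta^{\sharp}=2^{d}\zeta^{1/2}$.

We work with the motivic versions, marked by $\m$. Motivic Euler sums span a $\Q$-algebra $\mathcal{H}^2$. An element of $\mathcal H^2$ is \textbf{unramified} if it lies in the span $\mathcal{H}^1$ of the motivic MZV. Our starting point is two theorems of Glanois \cite[Theorems 4.1 and 5.1]{Gl}.
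\begin{itemize}
\item[$\cdot$] If every $k_i$ is positive odd or negative even, then $\zeta^{\sharp,\m}(\bk)$ is unramified.
\item[$\cdot$] If a certain analytic identity holds, then $\zeta^{\star,\m}(\{2,3\}^{\times})$ is a $\Q$-basis of $\mathcal{H}^1$.
\end{itemize}

\noindent\texttt{Notations:} A \textit{factor} of $\bk$ is a block $(k_i,\ldots,k_j)$ with $i\leq j$. It is a \textit{tail} if $j=d$, and \textit{constant} if all its entries are equal. A block is \textbf{critical} if it has an odd number of negative entries and an even number of even entries. The \textit{pattern} of $\bk$ is the word in $O,\ov O,E,\ov E$ that records the parity and sign of each entry. The ring of rationals with odd denominator is $\Zt$.

\paragraph{Main Results:}
\begin{itemize}
\item[$(i)$] The first theorem of Glanois concerns patterns. The complete statement of this kind is as follows.

\begin{main}\label{A}
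For a pattern, the following conditions are equivalent.
\begin{enumerate}
\item Every $\zeta^{\sharp,\m}(\bk)$ with this pattern and with no entry $\ov1$ is unramified.
\item The pattern has no critical factor of length at least $2$.
\item The pattern is a word in $\{O,E\}$, or a word in $\{O,\ov E\}$, or a factor of one of
\begin{gather*}
O^iE\,\ov O\,\ov E\,O^j,\qquad O^i\ov E\,\ov O\,E\,O^j,\qquad O^iE\,\ov O\,\ov O\,E\,O^j,\qquad O^i\ov E\,\ov O\,\ov O\,\ov E\,O^j,\\
\ov O\,\ov O\,E\,\ov O\,\ov O,\qquad \ov O\,\ov O\,\ov E\,\ov O\,\ov O\qquad(i,j\geq0).
\end{gather*}
\end{enumerate}
Moreover, among the $2^d\binom{w-1}{d-1}$ indices of depth $d$ and weight $w$, only $\mathrm{O}_d(w^{d-2})$ give an unramified $\sharp$ sum whose pattern is not in this list.
\end{main}

This follows from a finer result, which also accounts for coincidences between the entries.

\begin{main}\label{B}
\textup{(a)} The sum $\zeta^{\sharp,\m}(\bk)$ is unramified if every critical factor of $\bk$ is, up to reversal, one of
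\begin{equation}\label{eq:list}
\{\ov a\}^{m},\qquad (\ov{e+1},\ov e,\ov{e+2}),\qquad (e,\{1\}^{m},\ov e),
\end{equation}
with $m$ odd, $a\geq3$ odd and $e\geq2$ even.

\textup{(b)} Conversely, let $|k_d|\geq2$. Suppose that $\bk$ has a non-constant critical factor whose entries have absolute value at least $4$ and which contains no triple $(\ov{e+1},\ov e,\ov{e+2})$ or $(\ov{e+2},\ov e,\ov{e+1})$. Then the $\sharp$ sum of some tail of $\bk$ is ramified. The sum $\zeta^{\sharp,\m}(\bk)$ itself is ramified if no two factors of $\bk$ have the same weight. For fixed $k_2,\ldots,k_d$, it is ramified for all but finitely many of the $k_1$ that satisfy the hypothesis.
\end{main}

For instance, $\zeta^{\sharp,\m}(3,2,\ov5,\ov5,\ov5,\ov4,7)$ and $\zeta^{\sharp,\m}(\ov3,\ov2,\ov4)$ are motivic MZV. The proof attaches to each block $\beta$ one iterated integral $c(\beta)$ from $-1$ to $1$, and shows that these integrals control ramification (Theorem \ref{criterion}).

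\item[$(ii)$] Let $\Lambda_N$ be the $\Zt$-module spanned by the motivic MZV of weight $N$.

\begin{main}\label{C}
For every $t\in\Zt$, the elements $\zeta^{t,\m}(\bh)$ with $\bh\in\{2,3\}^{\times}$ of weight $N$ form a $\Zt$-basis of $\Lambda_N$. In particular, the motivic Hoffman $\star$ family is a basis of $\mathcal{H}^1$, and the coordinates of every motivic MZV in it have odd denominators.
\end{main}

For $t=0$ this is due to Brown \cite{Br} over $\Q$ and to Hirose \cite{Hi} over $\Zt$. Our proof uses Hirose's relations. The new ingredient is a cancellation in these relations, which shows that merging two entries lowers a filtration modulo $2$ (Proposition \ref{drop}).

By the identity of Linebarger and Zhao \cite{LZ}, the real Hoffman $\star$ values are, up to sign, the periods of the $\sharp$ basis of \cite[Theorem 4.2]{Gl}. Hence:

\begin{corol}
Every MZV is a linear combination, with odd denominators, of the numbers $\zeta^{\sharp}(2a_0+1,2a_1+3,\ldots,2a_{p-1}+3,\ov{2a_p+2})$, $a_i\geq0$, of the same weight.
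\end{corol}
\end{itemize}

\noindent\textsc{Remarks}
\begin{itemize}
\item The hypothesis on $t$ cannot be dropped, even over $\Q$. Indeed,
\[
\zeta^{t,\m}(2,2)=(t+\tfrac34)\zeta^{\m}(4),\qquad 2\zeta^{t,\m}(2,3)+3\zeta^{t,\m}(3,2)=5(t+\tfrac12)\zeta^{\m}(5).
\]
\item For $t=1$ the ring $\Zt$ is the smallest possible. We have
\[
\zeta^{\star,\m}(\{2\}^n)=(2n+1)(2^{2n}-2)|B_{2n}|\,\zeta^{\m}(\{2\}^n),
\]
and an odd prime $p$ divides this ratio when $2n+1=p^2$.
\item The real Hoffman $\star$ values were conjectured to be a basis in \cite{IKOO}. That they span the real MZV over $\Q$ was deduced from Glanois's $\sharp$ basis in \cite{HHZ}.
\item Some cases of Theorem \ref{B}(a) were known. The sums $\zeta^{\sharp}(2,\{1\}^m,\ov2)$ are studied in \cite{XZ2} and evaluated in \cite{WXZ}. Unramified families of ordinary Euler sums, including those with constant index, are given in \cite[Appendix D]{Gl} and \cite{XZ1}.
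\item Theorem \ref{B} stops short of deciding every individual $\sharp$ sum; see Section 6.
\end{itemize}

\paragraph{\texttt{Contents}:} Section 2 recalls the motivic tools, and Section 3 writes the Galois action in letters suited to $\sharp$ sums. Section 4 proves Theorems \ref{A} and \ref{B}, with one non-vanishing computation postponed to the Appendix. Section 5 proves Theorem \ref{C} and is independent of Sections 3 and 4. Section 6 lists what remains open.

\section{Motivic Background}

We refer to \cite{DG,Go,Br} and \cite[\S2]{Gl} for the facts in this section.

\subsection{Iterated integrals and coaction}

For $a\in\{0,\pm1\}$ put $\omega_a=ds/(s-a)$. The quotient $\mathcal{A}=\mathcal{H}^2/\zeta^{\m}(2)\mathcal{H}^2$ is the ring of functions on the unipotent motivic Galois group $\mathcal{U}$. For $g\in\mathcal{U}(\Q)$ and $\xi\in\mathcal{H}^2$ we write $g\xi=(g\otimes\mathrm{id})\Delta\xi$, where $\Delta$ is the coaction. Divergent integrals are shuffle regularized. Convergent motivic Euler sums satisfy the stuffle relations.

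The integrals $I^{\fa}(a;w;b)\in\mathcal{A}$ satisfy the shuffle, path composition and path reversal rules. They vanish if $w$ is a non-empty power of $\omega_0$. They also have a dihedral symmetry \cite[\S5]{DG}: they are invariant under the change of variable $s\mapsto-s$ and, for $a,b\in\{\pm1\}$, under $s\mapsto1/s$. (The inversion changes the sign of the tangent vectors at $\pm1$, which does not affect $I^{\fa}$.)

Let $R=\Q\langle\langle e_0,e_1,e_{-1}\rangle\rangle$ and $\Phi=\sum_wI^{\m}(0;w;1)\,w$. Given $g$, set
\[
G_{ab}=\sum_wI^{\fa}(a;w;b)(g)\,w,\qquad
g_{ab}(e_{a_1}\cdots e_{a_n})=G_{aa_1}e_{a_1}G_{a_1a_2}\cdots e_{a_n}G_{a_nb}.
\]
The linear maps $g_{ab}$ are the action of $g$ on the de Rham fundamental groupoid. They satisfy
\begin{equation}\label{eq:groupoid}
g_{ab}(1)=G_{ab},\qquad g_{aa}(e_a)=e_a,\qquad g_{ac}(vw)=g_{ab}(v)\,g_{bc}(w).
\end{equation}
The Goncharov--Brown formula for $\Delta$ says that applying $g$ to the coefficients of $\Phi$ gives $g_{01}(\Phi)$.

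\subsection{Ramification}

For each odd $n$, choose a generator $\sigma_n$ of weight $n$ in the Lie algebra of $\mathcal{U}$, normalized by
\[
\sigma_1\big(2\zeta^{\m}(\ov1)\big)=1,\qquad \sigma_n\big(2\zeta^{\m}(n)\big)=2^{n-1},\qquad \sigma_n\big(2\zeta^{\m}(\ov n)\big)=1-2^{n-1}\qquad(n\geq3).
\]
Iterating the descent criterion of Glanois \cite[Corollary 2.4]{Gl} gives
\begin{equation}\label{eq:descent}
\xi\in\mathcal{H}^1\iff\sigma_1(g\xi)=0\ \text{ for all }g\in\mathcal{U}(\Q).
\end{equation}

\section{Galois action on $\sharp$ sums}

\subsection{Sharp letters}

Write $Z(\bk)=\zeta^{\sharp,\m}(\bk)$ and $Z(\emptyset)=1$. For $\eta=\pm1$ put
\[
\alpha_\eta=\omega_0-2\omega_\eta=\frac{1+\eta s}{1-\eta s}\,\frac{ds}{s},\qquad Y_\eta=-\frac{e_\eta}{2},\qquad X=e_0-Y_1-Y_{-1}.
\]
The letters $X,Y_\eta$ are dual to the forms $\omega_0,\alpha_\eta$. Given an index $\beta=(k_1,\ldots,k_r)$ and a sign $\eta$, define $\eta_r=\eta$ and $\eta_{i-1}=\eta_i\sgn k_i$, and put
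\[
v(\beta,\eta)=X^{|k_1|-1}Y_{\eta_1}X^{|k_2|-1}\cdots Y_{\eta_{r-1}}X^{|k_r|-1}.
\]
With $\eta=1$, the integral representation \cite[Definition 3.1]{Gl} reads
\begin{equation}\label{eq:int}
Z(\beta)=I^{\m}\big(0;(\alpha_{\eta_0}-\omega_0)\,\omega_0^{|k_1|-1}\alpha_{\eta_1}\cdots\alpha_{\eta_{r-1}}\omega_0^{|k_r|-1};1\big).
\end{equation}

\begin{defi}
For an integer $z$ of the same sign as $\beta$, let $\mu(\beta,z)\in\mathcal{A}$ be the function that sends $g$ to the coefficient of $v(\beta,\eta)$ in $g_{\eta_0\eta}(X^{|z|-1})$. If the signs differ, put $\mu(\beta,z)=0$. Set $c(\beta)=\mu(\beta,\ov1)$. The block $\beta$ is \textbf{active} if $c(\beta)\neq0$.
\end{defi}

By the symmetry $s\mapsto-s$, the element $\mu(\beta,z)$ does not depend on $\eta$. Its weight is $|\beta|-|z|$. When this weight is $0$, it equals $1$ if $\beta=(z)$ and $0$ otherwise; in particular $(\ov1)$ is active. If $\sgn\beta=-1$, then
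\begin{equation}\label{eq:c}
c(\beta)=I^{\fa}\big(-1;\omega_0^{|k_1|-1}\alpha_{\eta_1}\cdots\alpha_{\eta_{r-1}}\omega_0^{|k_r|-1};1\big).
\end{equation}
By path reversal, a block is active if and only if its reverse is.

\begin{lemm}\label{action}
Let $Z^{\fa}$ be the image of $Z$ in $\mathcal{A}$. Then
\[
gZ(\bk)=\sum_{\bk=\beta_0\beta_1\cdots\beta_l}\ \sum_{z_1,\ldots,z_l}\Big(Z^{\fa}(\beta_0)\prod_{i=1}^l\mu(\beta_i,z_i)\Big)(g)\ Z(z_1,\ldots,z_l),
\]
where $l\geq0$ and only the block $\beta_0$ may be empty.
\end{lemm}

\begin{proof}
Modulo the right ideal $e_0R$ we have $Xw\equiv-Y_1w-Y_{-1}w$, and the words that do not begin with $X$ form a basis of the quotient. So \eqref{eq:int} means that
\[
\Phi\equiv1+\sum_\beta Z(\beta)\,Y_{\eta_0}v(\beta,1),\qquad G_{0\eta}\equiv1+\sum_\beta Z^{\fa}(\beta)(g)\,Y_{\eta_0}v(\beta,\eta).
\]
By \eqref{eq:groupoid}, the map $g_{01}$ preserves $e_0R$. It sends the word $Y_{\eta_0}v((z_1,\ldots,z_l),1)$ to
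\begin{equation}\label{eq:word}
G_{0\eta_0}\cdot Y_{\eta_0}\,g_{\eta_0\eta_1}(X^{|z_1|-1})\,Y_{\eta_1}\cdots Y_{\eta_{l-1}}\,g_{\eta_{l-1}\eta_l}(X^{|z_l|-1}).
\end{equation}
The lemma follows by reading off the coefficient of the word of $\bk$ in $g_{01}(\Phi)$.
\end{proof}

\subsection{Weight one and depth graded derivations}

We have $\sigma_1G_{0\eta}=Y_{-\eta}$. At the base point $0$, the derivation $\sigma_1$ therefore sends $Y_\eta$ to $[Y_{-\eta},Y_\eta]$, and so it kills $X$. Between the base points $a,b\in\{\pm1\}$, it sends $X^n$ to $X^nY_{-b}-Y_{-a}X^n$. Lemma \ref{action} now gives
\begin{equation}\label{eq:sigma1}
\sigma_1Z(\bk)=\sum_{\bk=(p,\ov1,q)}T(p,q),\qquad T(p,q)=Z(p^-,q)-Z(p,{}^-q).
\end{equation}
Here $p^-$ is $p$ with its last entry negated, with $\emptyset^-=\emptyset$, and ${}^-q$ is $q$ with its first entry negated. The second term of $T(p,q)$ is omitted if $q=\emptyset$.

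For odd $n\geq3$ put
\[
\gamma_n(x)=\begin{cases}2^{n-1}&\text{if }x>0,\\1-2^{n-1}&\text{if }x<0,\end{cases}\qquad
h_n(x)=(-1)^{|x|-1}\binom{n-1}{|x|-1}\gamma_n(x).
\]
Define an operator $\partial_n$ on formal linear combinations of indices. It is a sum over the pairs $(x,y)$ of consecutive entries with $|x|+|y|>n$. It \textit{merges} such a pair into the entry $z=\sgn(xy)(|x|+|y|-n)$, with coefficient
\[
b_n(x,y)=h_n(y)-h_n(x).
\]

\begin{lemm}\label{graded}
Let $\beta$ have length $r$. If some $\partial_{n_{r-1}}\cdots\partial_{n_1}\beta$ is a non-zero multiple of $(\ov1)$, then $\beta$ is active.
\end{lemm}

\begin{proof}
Omit the factor $G_{0\eta_0}$ from \eqref{eq:word}. What remains is the action of $\mathcal{U}$ on $Y_1R\oplus Y_{-1}R$ by $g_{11}$ and $g_{-1,1}$. Its transpose is an action on formal combinations of indices, and $c(\beta)$ is the matrix coefficient from $\beta$ to $(\ov1)$.

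We have $G_{ab}\equiv1$ modulo the ideal $J$ generated by $Y_{\pm1}$. Hence $g_{ab}-\mathrm{id}$ maps $J^i$ into $J^{i+1}$, and each $\sigma_n$ shortens an index by at least one. To compute the part that shortens it by exactly one, we may replace $X$ by $e_0$. This gives twice the usual depth graded coefficient \cite[Lemma 2.3]{Gl}, which is $b_n$ with our normalization. A product of $r-1$ generators that takes length $r$ to length $1$ involves only these parts. So the hypothesis says that a derivative of the function $c(\beta)$ is non-zero.
\end{proof}

\section{Unramified Euler $\sharp$ sums}

\begin{theo}\label{criterion}
If $\bk$ has no active factor, then $Z(\bk)$ is unramified. Conversely, let $|k_d|\geq2$.
\begin{enumerate}
\item If exactly one occurrence of an active factor in $\bk$ has minimal weight, then $Z(\bk)$ is ramified.
\item If $\bk$ has an active factor, then the $\sharp$ sum of some tail of $\bk$ is ramified.
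\item For fixed $k_2,\ldots,k_d$, there are only finitely many $k_1$ such that $\bk$ has an active factor and $Z(\bk)$ is unramified.
\end{enumerate}
\end{theo}

The next two propositions make this criterion explicit.

\begin{prop}\label{inactive}
Every active block is critical. The blocks \eqref{eq:list} are not active.
\end{prop}

\begin{prop}\label{active}
Let $\beta$ be a non-constant critical block with entries of absolute value at least $4$. Assume that all its proper critical factors are constant. Then $\beta$ is active, unless it is $(\ov{e+1},\ov e,\ov{e+2})$ or its reverse, with $e$ even.
\end{prop}

Proposition \ref{active} is proved in the Appendix.

\subsection{Proof of Theorem \ref{criterion}}

If $\bk$ has no active factor, no entry $z_i=\ov1$ occurs in Lemma \ref{action}. Then $\sigma_1(gZ(\bk))=0$ by \eqref{eq:sigma1}, and $Z(\bk)$ is unramified by \eqref{eq:descent}.

Otherwise, let $N$ be the least weight of an active factor.
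\begin{center}
\texttt{Claim 1}: The component of $\sigma_1(gZ(\bk))$ of weight $|\bk|-N$ is
\end{center}
\begin{equation}\label{eq:lightest}
\sum_{\bk=p\beta q,\ |\beta|=N}c(\beta)(g)\,T(p,q).
\end{equation}
Indeed, a term of Lemma \ref{action} that contributes has some $z_i=\ov1$, and its coefficient has weight $N-1$. The factor $c(\beta_i)$ already has weight at least $N-1$. All the other factors therefore have weight $0$, which proves the claim.
\begin{center}
\texttt{Claim 2}: If $|k_d|\geq2$, each $T(p,q)$ in \eqref{eq:lightest} has a non-zero period.
\end{center}
On the interval $(0,1)$, each of the forms $\omega_0$, $\alpha_\eta$, $\alpha_\eta-\omega_0$ and $\alpha_1-\alpha_{-1}$ has constant sign. If $q\neq\emptyset$, the two integrals \eqref{eq:int} in $T(p,q)$ converge, and they differ only in the form at the junction of $p$ and $q$. Their difference is a single integral with $\pm(\alpha_1-\alpha_{-1})$ at that place, so it is non-zero. If $q=\emptyset$, then $N\geq2$, so $\bk$ has no entry $\ov1$. Then $T(p,q)=Z(p^-)$ converges and is non-zero for the same reason.

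\medskip
The two claims and \eqref{eq:descent} prove (1). For (2), take the shortest tail that has an active factor. Its active factors all start at its first entry, so their weights are distinct and (1) applies.

For (3), put $\bk'=(k_2,\ldots,k_d)$. If $\bk'$ has no active factor, the argument for (2) shows that there is no exception. Otherwise, for large $|k_1|$, the lightest active factors of $\bk$ are those of $\bk'$. By (1) we may assume that there are at least two occurrences. Let $\beta=(k_{i+1},\ldots,k_j)$ be the leftmost, so that $1\leq i<j<d$, and fix $g$ with $c(\beta)(g)\neq0$.

All the integrals in \eqref{eq:lightest} begin with $(\alpha_{\eta_0}-\omega_0)\omega_0^{|k_1|-1}$, where $\eta_0=\sgn\bk$. The remaining letters form a homogeneous combination $P$ of non-empty words, which converges at $1$ and does not depend on $k_1$. We have $P\neq0$: the term $Z(p^-,q)$ attached to $\beta$ is the only one in which the sign $\eta_i$ differs from its value in $\bk$.

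By the linear independence of iterated integrals as functions \cite{Ch}, the function $F(s)=\int_s^1P$ is not constant. The function $sF'(s)$ is integrable on $(0,1)$. So the moments $r_m=-\int_0^1s^mF'(s)\,ds$, for $m\geq1$, are bounded and not all zero. The period of \eqref{eq:lightest} is
\[
2\sum_{m\geq1}\eta_0^m\,r_m\,m^{-|k_1|}.
\]
For large $|k_1|$ the first non-zero term dominates, so $Z(\bk)$ is ramified. \qed

\subsection{Proof of Proposition \ref{inactive}}

An active block has sign $-1$ by definition. The inversion $s\mapsto1/s$ fixes $\alpha_{\pm1}$ and negates $\omega_0$. So \eqref{eq:c} vanishes when it contains an odd number of $\omega_0$, that is, when $\beta$ has an odd number of even entries. (Modulo products, this is the rule \textsc{Sign} of \cite[Corollary 3.8]{Gl}.) Hence active blocks are critical. We now treat the three families.

\begin{itemize}
\item[$\cdot$] $\beta=\{\ov a\}^m$. For $m=1$ the integrand of \eqref{eq:c} is a power of $\omega_0$, so $c(\beta)=0$. For larger $m$, the proper factors are inactive by induction. If $\beta$ were active, $Z(\beta)$ would be ramified by Theorem \ref{criterion}(1). But $Z(\beta)$ is a combination of symmetrized Euler sums. By the stuffle relations it is a polynomial in the $\zeta^{\m}(\pm ja)$, $j\geq1$, which are unramified.

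\item[$\cdot$] $\beta=(\ov a,\ov e,\ov f)$ with $a=e+1$ and $f=e+2$. The stuffle product gives
\[
Z(\ov a,\ov e)\,Z(\ov f)=Z(\ov f,\ov a,\ov e)+Z(\ov a,\ov f,\ov e)+Z(\ov a,\ov e,\ov f)-Z(\ov{3a}).
\]
The terms of depth $1$ and $2$ have no active factor, so they are unramified. The three triples have no proper active factor. Applying $\sigma_1g$, as in Claim 1, yields
\[
c(\ov f,\ov a,\ov e)+c(\ov a,\ov f,\ov e)+c(\ov a,\ov e,\ov f)=0.
\]
Next, expand the product of $I^{\fa}(-1;\omega_0;1)=0$ and $c(\ov a,\ov a,\ov e)$ by the shuffle rule:
\[
a\,c(\ov f,\ov a,\ov e)+a\,c(\ov a,\ov f,\ov e)+e\,c(\ov a,\ov a,\ov a)=0.
\]
The last term is zero by the previous case. Hence $c(\ov a,\ov e,\ov f)=0$.

\item[$\cdot$] $\beta=(e,\{1\}^m,\ov e)$. The integrand $w=\omega_0^{e-1}\alpha_{-1}^{m+1}\omega_0^{e-1}$ is a palindrome of even length, so $I^{\fa}(1;w;-1)=c(\beta)$. Expand $0=I^{\fa}(-1;w;-1)$ by path composition through $1$. In each non-trivial splitting of $w$, one part is a power of $\omega_0$ or contains an odd number of $\omega_0$. These terms vanish, and we are left with $2c(\beta)=0$. \qed
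\end{itemize}

\subsection{Proofs of Theorems \ref{A} and \ref{B}}

\begin{proof}[\textbf{Proof of Theorem \ref{B}}]
Part (a) follows from Proposition \ref{inactive} and Theorem \ref{criterion}. For (b), take a shortest non-constant critical factor inside the given one. It is active by Proposition \ref{active}, and Theorem \ref{criterion} applies.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{A}}]
Theorem \ref{B}(a) gives $(2)\Rightarrow(1)$. If (2) fails, realize the pattern with $|k_i|\in\{4^i,4^i+1\}$. Distinct factors then have distinct weights, and Theorem \ref{B}(b) shows that (1) fails.

For $(2)\Leftrightarrow(3)$, divide the positions $0,\ldots,d$ into two classes, according to the parity of the number of even entries among $k_1,\ldots,k_i$. The factor $(k_{i+1},\ldots,k_j)$ is critical exactly when $i$ and $j$ lie in the same class and $\eta_i\neq\eta_j$. So (2) holds if and only if each class is of one of two kinds:
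\begin{itemize}
\item[$\cdot$] $\eta_i$ is constant on the class, which may be empty;
\item[$\cdot$] the class consists of two or three consecutive positions, joined by letters $\ov O$.
\end{itemize}
Two classes of the first kind give the words in $\{O,E\}$ and the words in $\{O,\ov E\}$. One class of each kind gives factors of the first four displayed patterns. Two classes of the second kind give factors of the last two. Conversely, in every listed pattern both classes are of these kinds.

Finally, let $Z(\bk)$ be unramified, with a pattern outside the list. By Theorem \ref{B}(b), either some $|k_i|\leq3$, or two factors have equal weight, or $|k_i|-|k_{i+1}|=\pm1$ for some $i$. Each of these conditions holds for $\mathrm{O}_d(w^{d-2})$ indices.
\end{proof}

\section{Interpolated Hoffman bases}

In this section all indices are positive, with last entry at least $2$. A \textit{contraction} of $\bh$ is an index obtained by replacing at least one comma by $+$.

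\begin{theo}\label{bases}
For each $\bh\in\{2,3\}^{\times}$ of weight $N$, let
\[
\xi_{\bh}=\zeta^{\m}(\bh)+\sum_{\bk\text{ a contraction of }\bh}a_{\bh,\bk}\,\zeta^{\m}(\bk),
\]
with arbitrary coefficients $a_{\bh,\bk}\in\Zt$. Then the $\xi_{\bh}$ form a $\Zt$-basis of $\Lambda_N$.
\end{theo}

This contains Theorem \ref{C}. It also shows that, in each Hoffman series, each inequality between summation variables can be chosen strict or weak at will.

Let $\odd(\bk)$ be the number of odd entries of $\bk$. Let $\mathcal{F}_r\subset\Lambda_N/2\Lambda_N$ be spanned by the $\zeta^{\m}(\bk)$ with $\odd(\bk)\leq r$, so that $\mathcal{F}_r=0$ for $r<0$. The key step is:

\begin{prop}\label{drop}
If all entries of $\bk$ are at least $2$ and one of them is at least $4$, then the class of $\zeta^{\m}(\bk)$ lies in $\mathcal{F}_{\odd(\bk)-2}$.
\end{prop}

\subsection{Hirose's relations}

We recall the construction of \cite{Hi}. Let $\bk$ have weight $N$, and put $r=\odd(\bk)$ and $n=(N+r)/2$. Consider words in letters $e_a$ with $a\in\{0\}\cup L$, where $L=\{1,z_0,\ldots,z_r\}$ and the $z_j$ are auxiliary symbols. For $b\in L$ define
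\[
d_b(e_{a_1}\cdots e_{a_l})=\sum_{i=1}^l\Big(\big[\{a_i,a_{i+1}\}=\{b,0\}\big]-\big[\{a_{i-1},a_i\}=\{b,0\}\big]\Big)\,e_{a_1}\cdots\widehat{e_{a_i}}\cdots e_{a_l}.
\]
Here $a_0=0$, $a_{l+1}=1$, and $[\cdot]$ is $1$ if the statement inside is true and $0$ otherwise. Deleting a non-zero letter between two zeros has coefficient $0$. So $d_b$ never creates an initial $e_0$ or a subword $e_0e_0$.

Let $j(i)$ be the number of odd entries before $k_i$, and put
\begin{align*}
V&=\prod_{i=1}^de_{z_{j(i)}}e_0^{\lceil k_i/2\rceil-1},\\
S(\bk)&=(-1)^n\sum_{b_1,\ldots,b_n\in L}(d_{b_n}\cdots d_{b_1}V)\cdot d_{z_{r-1}}\cdots d_{z_0}(e_{b_1}e_0\cdots e_{b_n}e_0).
\end{align*}
The word $V$ has length $n$, so $d_{b_n}\cdots d_{b_1}V$ is an integer. Let $\rho$ be the composite of three operations, in this order:
\begin{itemize}
\item[$\cdot$] replace every $z_j$ by $1$;
\item[$\cdot$] regularize, by $u\,e_0e_1^l\mapsto(-1)^l(u\shuffle e_1^l)\,e_0$;
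\item[$\cdot$] apply duality, the anti-automorphism with $e_0\mapsto-e_1$ and $e_1\mapsto-e_0$.
\end{itemize}
Then $\rho S(\bk)$ is the element $\tau_\infty(\lambda(R(\bk)))$ of \cite{Hi}. Indeed, by \cite[\S7]{Hi} no word of $S(\bk)$ has a letter $e_1$ after its last $e_0$, and on such words the map $\lambda$ is the regularization above.

\begin{theo}[Hirose {\cite[Theorem 4, \S1.2, Proposition 6]{Hi}}, with Brown \cite{Br}]\label{hirose}
The $\zeta^{\m}(\bh)$ with $\bh\in\{2,3\}^{\times}$ of weight $N$ form a basis of $\Lambda_N$. In $\Lambda_N/2\Lambda_N$ we have
\[
\zeta^{\m}(\bk)\equiv I^{\m}(0;\rho S(\bk);1)\pmod{\mathcal{F}_{r-2}}.
\]
Modulo $\mathcal{F}_{r-2}$, the right side is a combination of the $\zeta^{\m}(\bh)$ with $\odd(\bh)\leq r$.
\end{theo}

By induction on $r$, the space $\mathcal{F}_r$ is therefore spanned by the Hoffman elements with at most $r$ entries equal to $3$.

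\subsection{Proof of Theorem \ref{bases}}

\begin{proof}[\textbf{Proof of Proposition \ref{drop}}]
Each term of $S(\bk)$ arises from $r$ successive deletions in a word $e_{b_1}e_0\cdots e_{b_n}e_0$.
\begin{center}
\texttt{Claim}: The terms in which every deleted letter is $e_0$ contribute $0$ to $\rho S(\bk)$.
\end{center}
Fix distinct $i_0,\ldots,i_{r-1}$, and consider the terms in which $d_{z_j}$ deletes the $i_j$-th zero of the original word. The image under $\rho$ of the resulting word does not depend on $b_1,\ldots,b_n$. With $b_{n+1}=1$, its total coefficient is, up to sign,
\begin{equation}\label{eq:coef}
\sum_{b_1,\ldots,b_n\in L}(d_{b_n}\cdots d_{b_1}V)\prod_{j=0}^{r-1}\big([b_{i_j+1}=z_j]-[b_{i_j}=z_j]\big).
\end{equation}
Expand the product. Each term prescribes at most $r$ of the $b_i$ and leaves the others free. So \eqref{eq:coef} is a signed sum of integers $P_n\cdots P_1V$, in which at most $r$ of the $P_i$ are operators $d_{z_j}$ and all the others equal $D=\sum_{b\in L}d_b$.

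On words that do not begin with $e_0$, the operator $D$ preserves the number of zeros. Indeed, it deletes a zero in position $i$ with coefficient $[a_{i+1}\neq0]-[a_{i-1}\neq0]$. Each maximal run of zeros has a non-zero symbol on both sides, because the right boundary is $1$. All deletions within the run give the same word, and their coefficients add up to $0$.

Thus $P_n\cdots P_1$ removes at most $r$ zeros. The word $V$ has $\sum(\lceil k_i/2\rceil-1)$ zeros. An entry $2$ contributes none, an entry $3$ contributes one, an even entry $\geq4$ at least one, and an odd entry $\geq5$ at least two. By hypothesis, then, $V$ has more than $r$ zeros. Hence $P_n\cdots P_1V=0$, and the claim is proved.

Every remaining word has at least $n-r+1$ zeros, no two of them adjacent. Regularization preserves both properties. After duality we obtain indices with all entries at least $2$ and depth at least $n-r+1$. Such an index has at most $N-2(n-r+1)=r-2$ odd entries. Theorem \ref{hirose} completes the proof.
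\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{bases}}]
A contraction $\bk$ of $\bh$ satisfies the hypothesis of Proposition \ref{drop}, and $\odd(\bk)\leq\odd(\bh)$. So in $\Lambda_N/2\Lambda_N$, the difference $\xi_{\bh}-\zeta^{\m}(\bh)$ is a combination of Hoffman elements with fewer entries $3$ than $\bh$. The matrix of the $\xi_{\bh}$ in the Hoffman basis is therefore unitriangular modulo $2$, and its determinant is a unit of $\Zt$.
\end{proof}

\section{Open questions}

\begin{itemize}
\item[$\cdot$] We expect that, for $k_d\neq1$, the sum $\zeta^{\sharp,\m}(\bk)$ is ramified as soon as $\bk$ has an active factor. We have not proved this, because we cannot exclude cancellation in \eqref{eq:lightest} between several lightest factors. We also do not know whether \eqref{eq:list} contains, up to reversal, every inactive critical block.
\item[$\cdot$] Theorem \ref{C} leaves open the positive rationals $t$ with even denominator. The most interesting is $t=1/2$, which corresponds to the family $\zeta^{\sharp,\m}(\{2,3\}^{\times})$.
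\end{itemize}

\appendix
\section{Proof of Proposition \ref{active}}

We say that a block \textit{reduces} if it satisfies the hypothesis of Lemma \ref{graded}. We list the possible blocks $\beta$ and show that each of them reduces. The $2$-adic arguments in A.4 are in the spirit of \cite{De,Br,Gl}. Throughout, $a,b,b'$ are positive odd integers.

\subsection{The possible blocks}

A constant critical block has the form $\{\ov a\}^m$ with $m$ odd. Consider a block of odd entries whose critical factors are all constant. Adjacent entries have the same sign, and any three consecutive negative entries are equal. So such a block is
\begin{equation}\label{eq:Q}
\text{positive,}\qquad\text{or }(\ov b,\ov{b'})\text{ with }b\neq b',\qquad\text{or }\{\ov b\}^m.
\end{equation}
It follows that if $\beta$ has only odd entries, then it is a pair or a negative triple.

Now suppose that $\beta$ has an even entry. Cut $\beta$ into two non-empty parts, each with an even number of even entries. Exactly one part is critical, and that part has the form $\{\ov a\}^m$ with $m$ odd. This has two consequences. First, $\beta$ has exactly two even entries, say $x$ and $y$. Second, at most one entry precedes $x$ and at most one follows $y$, and such entries are negative. They cannot both be present, since the factor from $x$ to $y$ would then be critical. So, up to reversal,
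\[
\beta=(x,Q,y)\qquad\text{or}\qquad\beta=(\ov a,x,Q,y),
\]
where $Q$ is as in \eqref{eq:Q}. We count the empty block $Q$ as positive.

\subsection{Short blocks}

Let $|u|,|v|\geq2$. If the pair $(u,v)$ is critical, it reduces: for $n=|u|+|v|-1$,
\begin{equation}\label{eq:pair}
b_n(u,v)=(-1)^{|u|}\sgn(u)\binom{n-1}{|u|-1}(2^n-1).
\end{equation}
If $u=v$, every $b_n(u,v)$ is zero. A merger that would produce the entry $+1$ also has coefficient zero.

For a non-critical pair with $u\neq v$, call the largest $n$ that merges it with non-zero coefficient its \textit{top value}.
\begin{itemize}
\item[$\cdot$] If $u$ and $v$ have the same parity, the top value is $|u|+|v|-3$, since the two binomial coefficients in $b_n$ then differ.
\item[$\cdot$] If they have opposite parities, it is $|u|+|v|-2$, and the merger produces $\pm2$. For equal signs, the two terms of $b_n$ have the same sign. For opposite signs, exactly one of them is divisible by $2^{n-1}$.
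\end{itemize}

\paragraph{Negative triples and $(x,\ov b,y)$.} By \eqref{eq:pair}, a triple reduces if some $\partial_n$ merges exactly one of its two pairs. This happens if two adjacent entries are equal, or if the two top values differ. A palindromic triple also reduces: $b_n$ is antisymmetric, so the two routes to $(\ov1)$ have equal coefficients.

The only remaining case is $(\ov a,x,y)$ with $x,y<0$, $|y|=a+1$ and $x\neq y$. If $|x|>|y|$, then $\partial_a$ merges only the first pair. If $|x|<a-1$, then $\partial_{|x|+1}\beta$ is a non-zero multiple of $(\ov a,a)-(a-1,\ov{a+1})$. This reduces by \eqref{eq:pair}, because $\binom{2a-2}{a-1}\neq\binom{2a-2}{a-2}$. The case $|x|=a-1$ is the exception in the proposition.

\paragraph{The blocks $(\ov a,x,\ov b,y)$ and $(x,\ov b,\ov{b'},y)$.} Let $n$ and $n'$ be the top values of the first and last pairs. Then $\partial_{n'}\partial_n\beta$ has length $2$ and weight $4$, so no original entry survives in it. The only possibility is that the two outer pairs have been merged. We obtain a non-zero multiple of $(\pm2,\mp2)$, which reduces.

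\subsection{The case $Q=\{\ov b\}^m$ with $m\geq2$}

First consider critical blocks of the two shapes
\[
w_j=(x,\{\ov b\}^j,y),\qquad w'_j=(\ov a,x,\{\ov b\}^j,y),\qquad\text{with }|x|=|y|=2\text{ and }a\leq b.
\]
Apply $\partial_b$ once for each entry $\ov b$, then $\partial_a$ if an entry $\ov a$ with $a<b$ is present, and finally $\partial_3$. Put $\varepsilon=\sgn x$ and $\theta_j(\varepsilon)=\varepsilon^j(-1)^{j(j-1)/2}$.
\begin{center}
\texttt{Claim}: The resulting coefficient of $(\ov1)$ is non-zero,\\ with sign $\theta_{j+1}(\varepsilon)$ for $w_j$ and $\theta_j(\varepsilon)$ for $w'_j$.
\end{center}
For $w_0$ this is \eqref{eq:pair}. In any longer block, the possible first mergers are among the following.
\begin{itemize}
\item[$\cdot$] The merger of $(x,\ov b)$ has sign $\varepsilon$ and negates $x$.
\item[$\cdot$] The merger of $(\ov a,x)$ has sign $-\varepsilon$ and negates $x$.
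\item[$\cdot$] The merger of $(\ov b,y)$ has sign $-\sgn y$. This equals $(-1)^j\varepsilon$ in $w_j$ and $(-1)^{j-1}\varepsilon$ in $w'_j$.
\end{itemize}
The claim follows by induction from the identities
\[
\theta_{j+1}(\varepsilon)=\varepsilon\,\theta_j(-\varepsilon)=(-1)^j\varepsilon\,\theta_j(\varepsilon),\qquad\theta_j(\varepsilon)=-\varepsilon\,\theta_{j+1}(-\varepsilon).
\]

Now return to $\beta$. Put $n_x=|x|+\max(a,b)-2$, ignoring $a$ if it is absent, and $n_y=|y|+b-2$. Both exceed $b$. Apply $\partial_{n_x}$ and $\partial_{n_y}$, starting with the larger index. By the formula for top values, this merges $x$ with a neighbour of largest absolute value and $y$ with its neighbour, and nothing else.

The result is a non-zero multiple of a single block $w_j$ or $w'_j$, except when $a=b$. In that case it is a non-zero multiple of $w_{m-1}-w'_{m-2}$, with the same $\varepsilon$ in both terms. Since $\theta_m=-\theta_{m-2}$, there is no cancellation. So $\beta$ reduces.

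\subsection{Reduction modulo $2$}

For the last two cases we change the normalization. Multiply each index by $\prod(|k_i|-1)!/\nu(k_i)$, where $\nu$ is specified below, and divide $\partial_n$ by $(n-1)!$. When $u$ and a neighbour $v$ merge into $z$, we refer to the term $\pm h_n(u)$ of the coefficient by saying that \textit{$u$ is absorbed by $v$}. This term becomes
\begin{equation}\label{eq:absorb}
\pm\gamma_n(u)\binom{|v|-1}{|z|-1}\frac{\nu(z)}{\nu(u)\nu(v)}.
\end{equation}
It vanishes unless $n\geq|u|$. We will always have $\nu=1$ on blocks of length at most $2$. The last step, from a critical pair to $(\ov1)$, then has the odd coefficient $\pm(2^n-1)$.

\paragraph{The block $(\ov a,x,\ov b,\ov{b'},y)$ with $b\neq b'$.} Take $\nu=1$. Then \eqref{eq:absorb} is an integer. It is even if $u>0$, and also if $u$ is even and $v$ is odd. Put
\[
(n,n')=(b',\ b+|y|-2)\ \text{ if }b>b',\qquad (n,n')=(b'+|y|-2,\ b)\ \text{ if }b<b',
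\]
and consider
\[
\partial_{a+|x|-2}\,(\partial_{n'}\partial_n-\partial_n\partial_{n'})\,\beta.
\]
It has length $2$ and weight $4$, so no original entry survives. Mergers of disjoint pairs commute. Hence the commutator must merge either the first three entries or the last three.

On $(\ov a,x,\ov b)$, modulo $2$, both odd entries must be absorbed by the middle one. These two absorptions commute, since the product of their binomial coefficients is a multinomial coefficient. So the commutator contributes an even coefficient.

On $(\ov b,\ov{b'},y)$, merging $\ov b$ with $\ov{b'}$ first leaves a positive odd entry next to $y$, and this gives an even coefficient. So $y$ must absorb $\ov{b'}$ and then $\ov b$. Under $\partial_{n'}\partial_n$ the coefficient is $|y|-1$ times an odd number. Under $\partial_n\partial_{n'}$ one of the two subscripts is too small, and the coefficient is zero.

Finally, the merger of $(\ov a,x)$ into $\pm2$ has an odd coefficient. The expression above is thus congruent modulo $2$ to a single pair $(\pm2,\mp2)$, and $\beta$ reduces.

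\paragraph{The case of positive $Q=(o_1,\ldots,o_m)$.} Every block of length at least $2$ obtained from $\beta$ by mergers is either a pair $(\ov a,o)$, or again of shape $(x,Q,y)$ or $(\ov a,x,Q,y)$ with positive odd entries $\geq3$ in $Q$. Take $\nu(o)=o-1$ for the entries of $Q$, and $\nu=1$ for all other entries. If $v$ belongs to $Q$, then
\[
\binom{v-1}{|z|-1}\frac{\nu(z)}{\nu(v)}=\binom{v-2}{|z|-2}\frac{\nu(z)}{|z|-1},
\]
and the last fraction is a unit of $\Zt$. If $u>0$ and $n\geq u$, then $\gamma_n(u)/\nu(u)\in2\Zt$. So all the coefficients \eqref{eq:absorb} lie in $\Zt$. Modulo $2$, only negative entries are absorbed, and $x$ is not absorbed by $\ov a$. We show that each block reduces with a unit coefficient.

\begin{itemize}
\item[$\cdot$] $(x,Q,y)$. Exactly one entry is negative, say $x$. If $m\geq1$, then
\[
\partial_{|x|+1}(x,Q,y)\equiv(\ov{o_1-1},o_2,\ldots,o_m,y)\pmod 2,
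\]
and we conclude by induction on $m$.

\item[$\cdot$] $(\ov a,x,Q,y)$ with $x,y>0$. Here $\partial_a\beta\equiv(\ov x,Q,y)\pmod 2$, which is the previous case.

\item[$\cdot$] $(\ov a,x,Q,y)$ with $x,y<0$. The case $m=0$ was treated in A.2, so let $m\geq1$. Apply the sum of the operators $\partial_{n'}\partial_n$ over all odd $n,n'\geq3$ with $n+n'=a+|x|+1$. Modulo $2$ there are four kinds of terms.
\begin{enumerate}
\item Two disjoint pairs are merged. These terms cancel in pairs, by exchanging the order.
\item $x$ is absorbed by $o_1$, giving $z$, and $z$ is then absorbed by its right neighbour. The final block does not depend on $z$, and neither does the second coefficient modulo $2$. Summing over $z$ gives the factor $\sum_j\binom{o_1-2}{2j}=2^{o_1-3}$, which is even because $o_1\geq5$. The same holds for $y$ and $o_m$.
\item $m=1$, and $o_1$ absorbs both $x$ and $y$. The two orders cancel.
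\item $x$ is absorbed by $o_1$, and the result absorbs $\ov a$. The value of $n+n'$ forces $n=|x|+1$ and $n'=a$, and the coefficient is a unit.
\end{enumerate}
The result is congruent to $(o_1-1,o_2,\ldots,o_m,y)$ modulo $2$, which is the first case.
\end{itemize}
This covers all the blocks of A.1. \qed

\begin{thebibliography}{IKOO}
\bibitem[Br]{Br} F. Brown, \textit{Mixed Tate motives over $\mathbb{Z}$}, Ann. of Math. 175 (2012).
\bibitem[Ch]{Ch} K.-T. Chen, \textit{Iterated path integrals}, Bull. Amer. Math. Soc. 83 (1977).
\bibitem[De]{De} P. Deligne, \textit{Le groupe fondamental unipotent motivique de $\mathbb{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. IH\'ES 112 (2010).
\bibitem[DG]{DG} P. Deligne, A. B. Goncharov, \textit{Groupes fondamentaux motiviques de Tate mixte}, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).
\bibitem[Gl]{Gl} C. Glanois, \textit{Unramified Euler sums and Hoffman $\star$ basis}, arXiv:1603.05178.
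\bibitem[Go]{Go} A. B. Goncharov, \textit{Galois symmetries of fundamental groupoids and noncommutative geometry}, Duke Math. J. 128 (2005).
\bibitem[HHZ]{HHZ} Kh. Hessami Pilehrood, T. Hessami Pilehrood, J. Zhao, \textit{On $q$-analogs of some families of multiple harmonic sum and multiple zeta star value identities}, arXiv:1307.7985.
\bibitem[Hi]{Hi} M. Hirose, \textit{Confluence relations, Hoffman basis over $\mathbb{Z}_{(2)}$, and the Deligne--Drinfeld conjecture}, arXiv:2610.23719.
\bibitem[IKOO]{IKOO} K. Ihara, J. Kajikawa, Y. Ohno, J. Okuda, \textit{Multiple zeta values vs. multiple zeta-star values}, J. Algebra 332 (2011).
\bibitem[LZ]{LZ} E. Linebarger, J. Zhao, \textit{A family of multiple harmonic sum and multiple zeta star value identities}, Mathematika 61 (2015).
\bibitem[WXZ]{WXZ} Z. Wang, C. Xu, J. Zhao, \textit{An analytic evaluation of Euler sharp sums}, arXiv:2611.11972.
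\bibitem[XZ1]{XZ1} C. Xu, J. Zhao, \textit{On some unramified families of motivic Euler sums}, arXiv:2309.06925.
\bibitem[XZ2]{XZ2} C. Xu, J. Zhao, \textit{Unramified motivic multiple mixed values via Galois descent: classification and infinite families}, arXiv:2607.23455.
\bibitem[Ya]{Ya} S. Yamamoto, \textit{Interpolation of multiple zeta and zeta-star values}, J. Algebra 385 (2013).
\end{thebibliography}

\end{document}
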